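# The singularity at the origin in the zeta functions of the Sinai billiard

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zeta function of the Sinai billiard with weight $|\Lambda|^{\beta-1}$ has been predicted to have a branch point $s^{2-3\beta/2}$ at the origin, which is $s^{5/4}$ for the semiclassical weight. We continue the exact product over periodic orbits up to the origin, for a small disk, and find a stronger singularity. For $0<\beta<2/5$ it is $s^{1-5\beta/2}$, with an explicit relative amplitude. For $2/5<\beta\le 1/2$, with a factor $z$ attached to each collision, the zeta function grows like $\exp(A|\mathrm{Im}\,z|\,s^{-(5\beta-2)/4})$ and its zeros condense on the real $z$-axis. The semiclassical exponent is $1/8$. At that weight the result holds for a weakly reflecting disk, and for the intermittent orbits with full reflection.

## I. Introduction

Periodic orbit theory turns a spectral problem into the study of an Euler product. In a bound system the product diverges long before the interesting region is reached. One must continue it and identify the singularities that are met.

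Our system is the unit torus with a disk of radius $R$ removed. We study

$$Z_\beta(s,z)=\prod_p\Big(1-\frac{z^{n_p}e^{-sL_p}}{|\Lambda_p|^{1-\beta}}\Big).\tag{1}$$

Here $p$ runs over the primitive unstable periodic orbits, with length $L_p$, stability $\Lambda_p$ and $n_p$ collisions. A tangential contact is not counted as a collision. The classical zeta functions have $z=1$. The Gutzwiller-Voros zeta function is

$$Z_{GV}(s,z)=\prod_p\prod_{m\ge0}\Big(1-\frac{z^{n_p}e^{-sL_p}}{|\Lambda_p|^{1/2}\Lambda_p^m}\Big),\tag{2}$$

where $z$ is the reflection amplitude, equal to $-1$ for Dirichlet conditions.

Dahlqvist [1] argued that long flights through the corridors between the disks give (1) a leading singularity $s^{2-3\beta/2}$, and (2) a branch point $s^{5/4}$ whose order does not depend on the Maslov phases. We determine the singularity from the periodic orbits themselves. Section II gives the background and the result. Section III contains the proof.

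## II. A Story - Long flights come in pairs

The prediction of [1,2] rests on the approximation of Baladi, Eckmann and Ruelle [3], which treats successive flights as independent. It reproduces the anomalous diffusion found by Bleher [4], whose limit law was proved by Szász and Varjú [5].

Much less has been proved about the zeta functions. Baladi and Demers [7] developed the thermodynamic formalism of these weights for finite horizon. Meromorphic continuation is known for open billiards without grazing trapped rays [8]. For closed billiards Kangabire [9] recently obtained a trace formula near an orbit that grazes once. We know of no earlier rigorous determination of the singularity of (1).

Independence fails in a corridor. A crossing of length $k$ is followed by one of length between about $\sqrt k$ and $k^2$, as is well known [5,6]. Two crossings of lengths $k\le m$ close into a periodic orbit with $|\Lambda|$ of order $k^3m$. Summing $|\Lambda|^{\beta-1}$ over $k\gtrsim\sqrt m$ gives $m^{-2+5\beta/2}$, whose Laplace transform has the singularity $s^{1-5\beta/2}$. For $\beta>2/5$ this diverges, and longer chains of crossings must be resummed. This is only motivation. The main work is to control all the other orbits.

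For each primitive $\xi\in\mathbb Z^2$ with $|\xi|<1/(2R)$ put

$$q=|\xi|,\qquad d=\frac1q-2R,\qquad \kappa=\frac{8q}{Rd},\qquad g_\xi=\frac1q\Big(\frac{Rd}4\Big)^{1-\beta}\kappa^{(2-3\beta)/4}.$$

Thus $d$ is the width of the corridor along $\xi$. Sums over $\xi$ count $\xi$ and $-\xi$ separately.

**Theorem.** *There is an absolute constant $c>0$ with the following properties. Let $R\le10^{-3}$, $0\le\beta\le1/2$ and $r=cR^{\beta-1/2}$.*

1. *$Z_\beta$ continues holomorphically to $\mathrm{Re}\,s>0$, $|s|<1$, $|z|<r$.*

2. *Let $0<\beta<2/5$ and $\alpha=1-5\beta/2$. As $s\to0$ in the right half-plane, $Z_\beta(s,z)$ has a limit $Z_\beta(0,z)$, and*
$$Z_\beta(s,z)=Z_\beta(0,z)\,(1+a_\beta z^2s^{\alpha})+o(|s|^\alpha),\qquad a_\beta=\frac{4\,\Gamma(5\beta/2)}{(2-3\beta)(2-5\beta)}\sum_\xi g_\xi^2 .$$
*If $R<c^{10}$, this applies to $z=\pm1$, and $Z_\beta(0,\pm1)\ne0$ outside a discrete subset of $(0,2/5)$.*

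3. *Let $2/5<\beta\le1/2$ and $\gamma=(5\beta-2)/4$. As $s\downarrow0$,*
$$s^\gamma\log|Z_\beta(s,z)|\to A_\beta|\mathrm{Im}\,z|,\qquad A_\beta=2^{\gamma+1/2}\,\Gamma(\gamma)\sum_\xi g_\xi,$$
*in $L^1_{loc}(|z|<r)$. The pointwise upper limit equals $A_\beta|\mathrm{Im}\,z|$ outside a set of logarithmic capacity zero. The counting measure of the zeros in $z$, multiplied by $s^\gamma$, tends to $(A_\beta/\pi)\,dx$ on the real interval $(-r,r)$.*

*At $\beta=1/2$, parts 1 and 3 also hold for $Z_{GV}$. For the products restricted to orbits whose flights all join disks with centres at least $N$ apart, parts 1 and 3 hold with any prescribed $r$, provided $N$ is large.*

Part 2 disproves the exponent $2-3\beta/2$ for the full zeta function at $z=1$. The predicted function is differentiable at the origin, and the true one is not. By part 3 the intermittent orbits give $Z_{GV}$ the growth $\exp(A_{1/2}|\mathrm{Im}\,z|s^{-1/8})$, which no algebraic branch point allows.

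For each $\beta<1/2$ the whole circle $|z|=1$ is covered when $R$ is small. At $\beta=1/2$ the unrestricted product is reached only for $|z|<c$, so the full function $Z_{GV}(s,-1)$ remains open. At a fixed real $z$, part 3 locates nearby zeros but gives no pointwise expansion. We give no asymptotics at $\beta=0$ or $2/5$.

## III. Five Steps

We first write the weight as a product of local operators. We then show that the two halves of a minimal forbidden word determine each other, which makes a cluster expansion converge. What remains is an explicit kernel for the corridors.

The cluster expansion is that of Goulden and Jackson [10]. Ordering pasts and futures is the idea behind pruning fronts [11]. The use of wave front curvature to make the weight multiplicative follows Cvitanović and Vattay [12].

Throughout, $t=1-\beta$, $\sigma=\mathrm{Re}\,s>0$ and $|s|\le1$. Sections IIIa-c also allow complex $t$ with $1/2\le\mathrm{Re}\,t\le3$ and $|\mathrm{Im}\,t|\le1$; in estimates $t$ then means its real part. Constants $C$ are absolute. Constants $C'$ and those in $O(\cdot)$ may depend on $R$, $t$ and $N$. The Hilbert-Schmidt norm is $\|\cdot\|_2$.

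### *a. Flights and their weights*

Unfold the billiard to the plane. A flight from the disk at $a$ to the disk at $a+\ell$ has the *letter* $\ell$. The alphabet consists of the letters of flights with non-tangential ends, which are primitive vectors.

For an oriented line with direction $e$, let $b(a)$ be the signed distance of $a$ from the line. This is an affine function. The collision angle is given by $\sin\varphi=b/R$, for both the incoming and the outgoing line.

As in [2], shadowing is described by Farey neighbours. If $|\ell|>1$, write $\ell=\xi+\eta$ with $|\xi\times\eta|=1$, $\xi\cdot\eta\ge0$ and $|\xi|\le|\eta|$. Reflect the picture if necessary, so that $\xi$ is on the positive side of the segment $[0,\ell]$. A line meeting the disks $0$ and $\ell$ is unobstructed between them exactly when

$$b(\xi)\ge R,\qquad b(\eta)\le-R.\tag{3}$$

We call these two disks the *gates*. Letters of length one have none.

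Necessity holds because both gates lie between the end disks and $|b|\le R$ on $[0,\ell]$. For sufficiency put $u=b(\xi)-b(0)\ge0$ and $v=b(0)-b(\eta)\ge0$. Then $b(i\xi+j\eta)\ge R$ for $i\ge1$, $j\le0$, and $b(i\xi+j\eta)\le-R$ for $i\le0$, $j\ge1$. All other disks lie behind the start or beyond the end.

We have $u+v\ge2R$ and $1=|\xi\times\eta|=(\eta\cdot e)u+(\xi\cdot e)v$. Since $\xi\cdot e\ge|\xi|/2$ and $\eta\cdot e\ge|\eta|/2$, it follows that $|\xi|\le1/R$ and $u\le4/|\ell|$. Both $R-b(0)$ and $R+b(\ell)$ are at most $u$. Each $\xi$ belongs to at most $CL/|\xi|$ letters of length at most $L$. With $\langle\ell\rangle=2+R|\ell|$ we obtain

$$\#\{\ell:|\ell|\le L\}\le C\min(L^2,L/R),\qquad \cos\varphi\le C\langle\ell\rangle^{-1/2}\ \text{ at both ends of a flight.}\tag{4}$$

A flight with end angles $\varphi,\varphi'$ has length

$$\tau=\lambda-R\cos\varphi-R\cos\varphi',\qquad \lambda^2=|\ell|^2-R^2(\sin\varphi'-\sin\varphi)^2 .$$

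Let $x$ be the radius of curvature of the unstable front at its start, and put $\rho'=\frac R2\cos\varphi'$. The mirror equation [13] gives

$$x'=\frac{\rho'(x+\tau)}{x+\tau+\rho'},\qquad |\Lambda_p|^{-1}=\prod\frac{\rho'}{x+\tau+\rho'}\le\prod\frac R{|\ell|},\qquad \prod\frac{\partial x'}{\partial x}=\Lambda_p^{-2}.\tag{5}$$

A doubly infinite sequence of letters has at most one trajectory [13]. So (4) and (5) show that (1) converges for $\sigma>1/2$ and $|z|<r$, if $c$ is small. Put

$$F_t=\prod_p\prod_{m\ge0}\big(1-z^{n_p}e^{-sL_p}|\Lambda_p|^{-t-2m}\big),\qquad\text{so that}\quad Z_\beta=F_t/F_{t+2}.$$

The same bounds show that $\log F_{t+2}$ is bounded and Lipschitz in $s$ up to $\sigma=0$, and that $\log(Z_{GV}/Z_{1/2})$ is bounded there. It suffices to study $F_t$.

Let $\varphi_\ell=\pm\pi/2$, with the sign of $b(\xi)$ on flights with letter $\ell$ (either sign if $|\ell|=1$). Let $\mathcal H_\ell$ be the Hardy space of the bidisk $|x|<R$, $|\varphi-\varphi_\ell|<4$. For consecutive letters $\ell,\ell'$ and real $|\varphi'|\le\pi/2$ define $\mathcal T(\varphi'):\mathcal H_{\ell'}\to\mathcal H_\ell$ by

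$$(\mathcal T(\varphi')f)(x,\varphi)=e^{-s(\lambda-|\ell|-4\rho')}\Big(\frac{|\ell|}{x+\tau+\rho'}\Big)^tf(x',\varphi').\tag{6}$$

Here $|x'|\le0.6R$ and $|\varphi'-\varphi_{\ell'}|\le\pi$. Hence $\mathcal T$ and its derivatives in $\varphi'$ and $s$ have trace norm at most $C$.

The trace of such a contracting weighted composition operator is its weight at the fixed point, divided by $\det(1-\text{derivative})$ [14]. Put $w(\ell)=(R/2|\ell|)^te^{-s|\ell|}$. By (5), the product of $w(\ell)\cos^t\!\varphi'\,\mathcal T(\varphi')$ around a periodic orbit has trace $e^{-sL}|\Lambda|^{-t}/(1-\Lambda^{-2})$.

We now turn the dependence on the angles into pruning. For $|a|<\pi/2$ let the *mark* $I_a$ be the closed interval with ends $0$ and $a$. The function $G(\varphi)=\cos^t\!\varphi\,\mathcal T(\varphi)$ vanishes at $\pm\pi/2$, so

$$G(\varphi)=\int 1[\varphi\in I_a]\,\mu(a)\,d\nu(a),\qquad \mu\,d\nu=-\mathrm{sgn}(a)\,G'(a)\,da-G(0)\,\delta_0 .$$

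Here $d\nu=\cos^{t-1}\!a\,da+\delta_0$, and $\mu(a)$ has trace norm at most $C$.

From now on a *word* is a sequence of letters with a mark on each *bond*, the place between two consecutive letters. It is *admissible* if some trajectory has these letters and has its collision angles in the marks. The two outer ends are unrestricted and may be tangential.

All these conditions are closed. By compactness and uniqueness, a periodic word whose finite subwords are admissible belongs to exactly one periodic orbit. Let $\chi$ be the indicator of this event. For small $z$,

$$-\log F_t=\sum_n\frac1n\sum_{\ell_1,\dots,\ell_n}\int\chi\ \mathrm{tr}\prod_{i\in\mathbb Z_n}\Big[z\,w(\ell_i)^{1/2}\mu(a_i)\,w(\ell_{i+1})^{1/2}\Big]\,d\nu^n .\tag{7}$$

The outward normal at a collision has positive scalar product with the next letter and negative scalar product with the previous one. In particular $\ell\ell$ is forbidden, and $n\ge2$ in (7).

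### *b. The two halves of a forbidden word*

Call a letter *long* if $|\ell|>L_0$, where $L_0>1/R$ is large and depends only on $R$. Its *type* is $\xi$ together with the side on which $\xi$ is passed. Its *exit gate* is $\xi$ and its *entry gate* is $\eta$. The type of a short letter is the letter itself, and both its gates count as entry gates. The number $N_*$ of types is finite.

A forbidden word is *minimal* if its proper subwords are admissible. We say that a block of $k$ letters *determines* another block if it confines it to a list of at most $C^k$ possibilities. The list may depend on the marks, on the positions of the blocks, and on the two types named in the lemma.

**Lemma 1.** *Let $\ell_0\dots\ell_{n+1}$, $n\ge1$, be minimal forbidden. Its interior splits into a left half $\ell_1\dots\ell_{j-1}$ and a right half $\ell_j\dots\ell_n$, one of which may be empty, so that the following holds once the types of $\ell_{j-1}$ and $\ell_j$ are given.*

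*(i) The left half with $\ell_0$ determines every initial block of the right half. The right half with $\ell_{n+1}$ determines every final block of the left half.*

*(ii) Of a nonempty final block of the left half and a nonempty initial block of the right half, one determines the other.*

*Proof.* For flight $j$ place the origin at the centre of its starting disk. Take the horizontal axis along $\xi$ if the letter is long, and along the letter otherwise. Describe a line by its slope, in $[-1,1]$, and its height at the abscissa $X$. We take $X=|\xi|+1/2$ for long letters and $X=1/2$ for short ones. The starting disk and exit gate lie to the left of $X$. The entry gates and final disk lie to the right.

Write $P\le Q$ if neither slope nor height decreases from $P$ to $Q$. Write $P\preceq Q$ if the slope does not decrease and the height does not increase.

Let $S$ be the set of lines which pass the entry gates, meet the final disk, and then realize the rest of the word. Let $U$ be the corresponding set for the exit gate, the starting disk and the past. By (3), the realizations of the word form $U\cap S$.

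If $P\le Q$ belong to $S$, so does the whole rectangle between them. Indeed, a $\le$-monotone path is a divergent beam, and it stays divergent after each reflection. A ray between two rays that pass a gate on the same side, or that hit a disk within a mark, does the same. The beam cannot wrap round a disk. It illuminates an arc shorter than $\pi$ whose end normals, and hence all of whose normals, have positive scalar product with the next letter. By time reversal, $U$ has the same rectangle property for $\preceq$.

Each component of the compact set $U$ is therefore closed under coordinatewise maximum and minimum. It has a greatest and a least element, which we call its *tips*. Every point is joined to each tip by a monotone path: take any path and replace it by its running maximum or minimum. The same holds for $S$ with the order $\preceq$.

The set $U$ is a continuous image of a real algebraic set of bounded degree in at most $C(j+1)$ variables; inequalities become equations on adding squares. An algebraic set defined by equations of degree at most $k$ in $m$ variables has at most $k(2k-1)^{m-1}$ components [15]. So $U$ has at most $C^{j+1}$ tips, and similarly for $S$.

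The tips depend on $\ell_j$ only through its type. For $U$ this is clear. For $S$, view it from the final disk and move $X$ forward to a fixed distance from that disk. A line which is $\preceq$-extreme at the later section is so at the earlier one too.

Now let $1\le j\le n$. Let $U'\supset U$ and $S'\supset S$ be the sets obtained by deleting $\ell_0$ and $\ell_{n+1}$ respectively. We claim that

$$\text{a tip of }U\text{ lies in }S',\quad\text{or a tip of }S\text{ lies in }U'.\tag{8}$$

Minimality gives $P\in U\cap S'$ and $Q\in U'\cap S$, while $U\cap S=\emptyset$. The claim concerns only the two orders. After reflecting coordinates, which may exchange the roles of $U$ and $S$, we may assume $P\le Q$.

Follow an increasing path in $U$ from $P$ to a tip $T$. If $T\le Q$, then $T\in S'$. Otherwise the path leaves the rectangle between $P$ and $Q$. After exchanging the coordinates if necessary, it leaves through the top. From $Q$ follow a path in $S$ upwards and to the left, to a tip $T'$. The two paths are disjoint and monotone, so the first is to the left of the second at every common height.

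If $T$ is no higher than $T'$, the point $Y$ of the second path at the height of $T$ satisfies $P\le T\le Y$. Thus $T\in S'$. Otherwise the point $Y$ of the first path at the height of $T'$ satisfies $Y\preceq T'\preceq Q$. Thus $T'\in U'$. This proves (8).

Let $j$ be the least index for which the first alternative holds, or $n+1$ if there is none. If $j\ge2$, the second alternative holds at $j-1$.

A tip is a single ray, so it fixes the letters it realizes, except perhaps the outermost one, whose end may be tangential. That letter has at most three values. For if a ray leaving disk $0$ non-tangentially touched $a$ and then $a'$ on the same side, it would already have entered the disk $a'-a$. This proves (i).

For (ii) we have $2\le j\le n$. Let $T$ be the tip found at flight $j$. Its predecessor at flight $j-1$ is not a tip, so a monotone path in the earlier set $U$ passes through it in both directions. If all constraints between the two sections were strict, this path would map locally to such a path through $T$, which is impossible.

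So $T$ gives equality in one of at most five constraints: the entry gates, the ends of the mark, and the exit gate. Each equality describes a circle of oriented lines at a fixed signed distance from a lattice point. On this circle, the lines with a prescribed past of $k$ letters form at most $C^k$ closed arcs, by the same bound on components. The same holds for futures. The arcs of our two blocks meet at $T$. Hence one contains an endpoint of the other, and that endpoint is a single ray. ∎

### *c. Summing over the pruning rules*

Fix $\varepsilon=10^{-3}$. Restrict (7) to words whose two-letter subwords are admissible. Then $\chi=\prod_i(1-f_i)$, where $f_i$ indicates that a minimal forbidden word starts at $i$. Expanding the product selects some of these words, each with a sign $-1$. We call them *windows*.

Add to the windows the two-letter subwords not contained in any of them. The resulting pieces are never nested. Consecutive pieces overlap in a proper suffix of the first and a proper prefix of the second. Conversely, every cyclic chain of such pieces gives one term.

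An overlap is a *knot* if it is a single letter. It is a *joint* if it is longer and $\prod\langle\ell\rangle\le N_*^{8/\varepsilon}$. Joints have finitely many possible letter sequences, of length at most $p$, say. Knots and joints are called *cuts*. A *cluster* is a chain of pieces from one cut to the next.

Give a cluster its sign and the bond factors of (7), omitting the bonds inside its last cut. Summing and integrating over clusters defines an operator on square integrable functions of the cut, with values in the Hardy space of its first letter:

$$\mathcal M=\begin{pmatrix}z\mathcal K+E_{11}&E_{12}\\ E_{21}&B\end{pmatrix}.$$

The index 1 refers to knots and 2 to joints. The operator $z\mathcal K$ collects the two-letter clusters, and is Hilbert-Schmidt for $\sigma>0$.

Let $h_0$ be the sum of those terms of (7) which have either one knot and no joint, or no knot and fewer than $2p$ joints. Put

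$$\Theta=1+\sum_\ell|\ell|^{-2t+6\varepsilon}e^{-\sigma|\ell|}.$$

**Lemma 2.** *If $c$ is small and $|z|\le r$, then*

$$\|E_{11}\|_2=O(|z|\Theta),\quad \|E_{12}\|_2,\|E_{21}\|_2=O(|z|\Theta^{1/2}),\quad \|B\|,\|B^p\|_2=O(|z|),\quad h_0=O(\Theta^2).$$

*In these norms $B$ and $B^p$ have limits as $s\to0$.*

*Let $3/5<t<1$ and $0<\delta<2t-1$, and strip the $E_{ij}$ of the factors $e^{-s|\ell|/2}$ of their end knots. Then $h_0$, $B$, $B^p$ and $E_{ij}$ differ from their values at $s=0$ by $O(|s|^\delta)$. The row or column of $E_{ij}$ at a knot $\ell$ has squared norm $O(|\ell|^{-1-\delta})$.*

*Proof.* By (4), an admissible bond with mark $I_a$ has $\cos a\le C\langle\ell\rangle^{-1/2}$ for both its letters. We may therefore insert a factor $\langle\ell\rangle^{-\theta}\langle\ell'\rangle^{-\theta'}$ at the price $C(\cos a)^{-2\theta-2\theta'}$. The price is $\nu$-integrable if $\theta+\theta'<t/2$. We say that the bond *pays* $\theta$ to $\ell$ and $\theta'$ to $\ell'$.

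Let every bond pay $\varepsilon$ to both its letters. A bounded number of *special* bonds pay a further $\theta=t/2-3\varepsilon$ to one letter. Bonds inside end joints pay nothing, since their letters are bounded. We now fix all marks and sum over letters.

*Clusters.* Consider a cluster of windows with $n$ interior letters. The interiors of its windows cover these letters. Choose a minimal subcover, with $k$ windows. Each letter lies in at most four of them. The selection of windows, the subcover and the splitting points can be chosen in at most $C^n$ ways.

If the cluster has several windows, each contains an overlap which is not a cut. Hence the cost of prescribing one type per window is

$$N_*^k\le C'\prod_{\text{interior}}\langle\ell\rangle^{\varepsilon}.\tag{9}$$

Any bounded set of positions may be left out of this product, since it meets boundedly many windows. After this charge each interior letter has weight at most

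$$\omega(\ell)=(R/|\ell|)^t\langle\ell\rangle^{-\varepsilon},\qquad \|\omega\|:=\Big(\sum\omega^2\Big)^{1/2}\le CR^{t-1/2}.$$

The last bound follows from (4).

Fix the two end letters. Let $J_2$ be the union of the right halves and $J_1$ the rest of the interior. Given the letters in $J_1$, Lemma 1(i) determines those in $J_2$, if we take the splitting points from left to right. Taking them from right to left, $J_2$ determines $J_1$. Each pass needs one type per window, and leaves at most $C^nN_*^k$ choices. By Cauchy-Schwarz,

$$\sum\prod_{J_1}\omega\prod_{J_2}\omega\le\Big(\sum\prod_{J_1}\omega^2\Big)^{1/2}\Big(\sum\prod_{J_2}\omega^2\Big)^{1/2}\le C^nN_*^k\|\omega\|^n .\tag{10}$$

The factor $N_*^k$ has been paid for in (9). These clusters thus contribute $O(|z|(Cr\|\omega\|)^n)$ times the end factors. We choose $c$ so that $Cr\|\omega\|\le1/2$.

At an end knot make the adjoining bond special. The knot then carries $O(|\ell|^{-t+3\varepsilon}e^{-\sigma|\ell|/2})$, which gives the bounds on $E_{ij}$. The estimate is uniform in the marks of end joints, so it also bounds $\|B\|$. After $p$ clusters the first and last joints share no bond. Thus $B^p$ has a bounded kernel and is Hilbert-Schmidt.

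*Cycles.* Consider a term of $h_0$ of period $n$. Let $\ell_*$ be a longest letter, and make both its bonds special. This provides $|\ell_*|^{-2\theta}$, which may be handed to any other letters. If there is one knot, apply (10) and sum over the knot, obtaining a factor $\Theta$. Otherwise choose a window with $\ell_*$ in its interior.

Suppose first that this window has at most $n$ letters. Fix its two end letters, and put its left half in $J_1$ and its right half in $J_2$. Cover the gap up to its next periodic copy as before. Since windows are not nested, this cover stays within the two copies and the gap. Each letter of the cycle lies in at most eight of its windows, and boundedly many windows contain a joint as an overlap. So (9) still holds. Either $J_i$ determines the rest of the chosen window, and then the gap. Hence (10) applies.

The two end letters each receive $\theta$ from $\ell_*$. If $n\ge4$, they each receive another $\theta$ from distinct bonds not adjacent to $\ell_*$. If $n=3$, the sum over $\ell_*$ has boundedly many terms, and its weight $|\ell_*|^{-t}$ serves instead. Summing over the end letters gives $\Theta^2$.

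Suppose next that the window has more than $n$ letters. Number the period $1,\dots,n$, starting after the splitting point. For each $1\le k<n$, one of the blocks $[1,k]$ and $[k+1,n]$ determines the other. If both fit in the respective halves, this is Lemma 1(ii). Otherwise one block contains a whole half and its end letter. The other then fits in the opposite half, and Lemma 1(i) applies.

Normalize $\|\omega\|=1$, so that $\omega\le1$. Put $P_k=\prod_{i<k}\omega(\ell_i)$ and $Q_k=\prod_{i>k}\omega(\ell_i)$. Since $P_1\ge Q_1$ and $P_n\le Q_n$, some $k$ has $P_k\ge Q_k$ and $P_{k+1}\le Q_{k+1}$.

If $[1,k]$ is the determining block, bound the weight by $P_k^2\,\omega(\ell_k)$. Otherwise bound it by $\omega(\ell_{k+1})Q_{k+1}^2$. The squares sum to at most one. The remaining letter receives $2\theta$ from $\ell_*$ and sums to $O(\Theta)$. In all cases the sum over $n$ converges geometrically.

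*Dependence on $s$.* Replacing $s$ by $0$ changes a term by $O(n|s|^\delta|\ell_*|^\delta)$ times its undamped bound. For a cluster, $\ell_*$ now denotes the longest letter other than the end knots. With $\delta=\varepsilon/2$ the new factor is absorbed by $\omega$. This gives the limits of $B$ and $B^p$.

For $t>3/5$ the weight $|\ell|^{-t}$ is square summable. We can then omit the payments $\varepsilon$ at special bonds, exempt their letters from (9), and take $\theta$ close to $t/2$. In a cycle, the separately summed letters keep an exponent at least $t+2\theta-\delta>1$. In a cluster, an interior $\ell_*$ takes $\delta/2$ from each of its bonds. This leaves more than $(1-t)/2$ for an end knot, so its factor remains square summable. Without $|\ell_*|^\delta$ the end factor is $|\ell|^{-t/2-\theta}$, which gives the bound on rows and columns. ∎

For an operator $X$ with $X^k$ of trace class put

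$${\det}_k(1-X)=\det\Big[(1-X)\exp\sum_{j<k}X^j/j\Big].$$

It vanishes exactly when $1-X$ is not invertible. We use the standard properties of such determinants [16].

By Lemma 2, $\mathcal M^p$ is Hilbert-Schmidt. The terms of (7) with $k\ge2p$ cuts sum to $\mathrm{tr}\,\mathcal M^k/k$. The other terms give $h_0$ and finitely many traces of products with at least two Hilbert-Schmidt factors. So $F_t$ is $\det_{2p}(1-\mathcal M)$ times the exponential of a locally bounded function, holomorphic in $|z|<r$. Its Taylor coefficients in $z$ are holomorphic in $(s,t)$ by (7), so it is jointly holomorphic. This proves part 1.

If the alphabet is restricted to $|\ell|\ge N$, then $\|\omega\|\to0$ as $N\to\infty$, and any $r$ is allowed.

Grouping the terms by their knots instead gives, wherever $1-B$ is invertible,

$$F_t=e^{-h}\,{\det}_{2p}(1-B)\;{\det}_2(1-z\mathcal K-E),\tag{11}$$

$$E=E_{11}+E_{12}(1-B)^{-1}E_{21},\qquad h=h_0+\mathrm{tr}\,E_{12}(1-B)^{-1}E_{21}.$$

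### *d. The corridor kernel*

Let a long flight make the angle $\vartheta$ with its $\xi$, and let $\ell_x$ be the component of $\ell$ along $\xi$. In the notation of (3), $u=q\sin\vartheta$, and

$$\ell_x\sin\vartheta-\frac{\cos\vartheta}q=b(\ell)-b(0)=-2R+O(\vartheta).$$

Non-tangential ends force $\vartheta>0$. So long letters occur only when $d>0$, and

$$\vartheta=\frac d{|\ell|}\big(1+O(1/|\ell|)\big).$$

If $d>0$, every long $\ell$ with $\xi\times\ell=\pm1$ and $\ell_x>0$ occurs. For each of the two types, $\ell_x$ runs through a progression of step $q$.

At a collision adjoining a long flight, $\psi=\pi/2-|\varphi|$ is $O(|\ell|^{-1/2})$. The neighbouring flight is therefore nearly parallel to $\xi$. Either it joins two adjacent disks of the same row and has the letter $\xi$, or it clears that row and crosses the corridor. In the second case its length is at least $|\ell|^{1/2}/C'$. Apart from finitely many pairs and those containing $\xi$, an admissible pair thus consists of two long letters with the same $\xi$ and opposite sides.

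Let their lengths be $k\le m$. Then $2\psi=\vartheta_k+\vartheta_m$. The two gates next to the collision are passed exactly when $R(1-\cos\psi)\le q\sin\vartheta$ for both angles. Hence

$$\cos\varphi=\frac d2\Big(\frac1k+\frac1m\Big)\big(1+O(1/k)\big),\qquad m\le\kappa k^2+O(k).$$

Conversely, let $m\le\kappa k^2-C'k$. Start and end at the points where the outer disks touch the edge of the corridor, and take the shortest path via the middle disk. The normal at its reflection is tilted by $O(1/k)$. Its legs therefore have angles $(d+O(k^{-2}))/(k+O(1))$ and $(d+O(k^{-2}))/(m+O(1))$. The same inequality shows that it is unobstructed.

For such a pair the integral of $\mu\,d\nu$ over the admissible marks is $G(\varphi_*)$, where $\varphi_*$ is the realized angle closest to zero. By (6), $\mathcal T(\varphi_*)$ differs by $O(1/k)$ in trace norm from evaluation at the centre of the bidisk. That is the orthogonal projection on the constants. Let $K$ act on the constants, with the real symmetric kernel

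$$K(\ell,\ell')=\Big(\frac{Rd}4\Big)^tm^{-t/2}k^{-3t/2}\Big(1+\frac km\Big)^t\,1[m\le\kappa k^2]\tag{12}$$

on long pairs with the same $\xi$ and opposite sides, and zero elsewhere. With $D$ the multiplication by $e^{-s|\ell|}$,

$$\mathcal K=D^{1/2}(K+J_s)D^{1/2}.$$

Apart from finitely many entries, $J_s$ consists of:

- entries $O(m^{-t})$ for the pairs containing $\xi$, by (4);
- entries $O(K/k)$;
- entries $O(k^{-5t/2})$ in the strip $|m-\kappa k^2|=O(k)$.

Let $1/2\le t<1$. The squares of the last two kinds sum to $O(m^{-5t/2})$ for fixed $m$, and to $O(k^{1-5t})$ for fixed $k$. So the row and column of $J_s$ at a long letter $\ell$ have squared norm $O(|\ell|^{-2t})$, and

$$\|D^{1/2}J_sD^{1/2}\|_2^2=O(\Theta).\tag{13}$$

For $3/5<t<1$ a row of (12) is dominated by partners of length comparable to $|\ell|^{1/2}$. Partners longer than $\ell$ contribute only $O(|\ell|^{2-5t})$ to its squared norm. With $\alpha=(5t-3)/2$,

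$$\varrho(\ell):=\sum_{\ell'}K(\ell,\ell')^2\sim\Big(\frac{Rd}4\Big)^{2t}\frac{|\ell|^{-t}}q\int_{\sqrt{|\ell|/\kappa}}^\infty k^{-3t}dk=\frac{q\,g_\xi^2}{3t-1}\,|\ell|^{-1-\alpha}.\tag{14}$$

The bounds on the entries improve as $\mathrm{Re}\,t$ grows. Hence $\|\mathcal K\|_2=O(1)$ and $\|J_s-J_0\|_2=O(|s|)$ for all $\mathrm{Re}\,t>3/5$.

### *e. The singularity*

For Hilbert-Schmidt operators one has $|\det_2(1-Y)|\le\exp(\|Y\|_2^2/2)$ and

$${\det}_2(1-X-Y)={\det}_2(1-X)\;{\det}_2\big(1-(1-X)^{-1}Y\big)\;e^{-\mathrm{tr}\,X(1-X)^{-1}Y}.\tag{15}$$

**The branch point.** Let $3/5<t<1$. We can choose $\alpha<\delta<2t-1$. Let $M$ be the value of $z\mathcal K+E$ at $s=0$. Outside a discrete set of $z$, both $1-B$ and $1-M$ are invertible at $s=0$.

Put $V=(1-M)^{-1}$ and $\Delta=1-D$. Lemma 2, (11) and (15) give

$$\frac{F_t(s,z)}{F_t(0,z)}={\det}_2(1+\Delta^{1/2}MV\Delta^{1/2})\;e^{\mathrm{tr}\,\Delta MVM}+O(|s|^\delta).\tag{16}$$

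The rows and columns of $M-zK$ have squared norm $O(|\ell|^{-1-\delta})=o(\varrho(\ell))$. The normalized columns of $K$ tend weakly to zero, and $V-1$ is compact. So the diagonal block of $MVM$ at $\ell$ has trace $(z^2+o(1))\varrho(\ell)$. Each $\xi$ has two types of density $1/q$, and (14) gives

$$\mathrm{tr}\,\Delta MVM=z^2\sum_\xi\frac{2g_\xi^2}{3t-1}\int_0^\infty\frac{1-e^{-sm}}{m^{1+\alpha}}\,dm+o(|s|^\alpha)=a_\beta z^2s^\alpha+o(|s|^\alpha).$$

The determinant in (16) is $1+O(\|\Delta^{1/2}MV\Delta^{1/2}\|_2^2)$. Write $MV=zK+(M-zK)+MVM$. The last two terms contribute $O(|s|^\delta+|s|^{2\alpha})$ to this squared norm. In the first, the entries with $k\le|s|^{-3/4}$ contribute $O(|s|^{\alpha+1/4})$. The others contribute $O(\sum_{k>|s|^{-3/4}}k^{2-5t})=O(|s|^{3\alpha/2})$.

This proves the expansion in part 2 outside a discrete set of $z$, locally uniformly. The maximum principle removes the exception.

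If $R<c^{10}$, then $z=\pm1$ is allowed for all $3/5<\mathrm{Re}\,t<3$. There $Z_\beta(s,\pm1)$ stays locally bounded in $t$ as $s\downarrow0$. By Vitali's theorem its limit is holomorphic in $t$. At $t=5/2$ the product (1) converges absolutely at $s=0$ and is nonzero. The zeros in $t$ are therefore isolated, which completes part 2.

**The exponential growth.** Let $1/2\le t<3/5$ and $s>0$, and put $W=s^{-\gamma}$. We have $\Theta=O(s^{-6\varepsilon})$, and $\Theta=O(1)$ if $t>1/2+3\varepsilon$. In either case $\Theta^4=o(W)$.

Embed the long letters of each type in $L^2(0,\infty)$ by $\ell\mapsto q^{-1/2}1_{[\ell_x,\ell_x+q)}$. For each $\xi$ let $H_s$ have the kernel

$$H_s(m,k)=\frac1q\Big(\frac{Rd}4\Big)^tm^{-t/2}e^{-sm/2}k^{-3t/2}\,1[m\le\kappa k^2],$$

and define the self-adjoint operator

$$\mathsf H=\bigoplus_\xi\begin{pmatrix}0&H_s+H_s^T\\ H_s+H_s^T&0\end{pmatrix}.$$

For $k\le m$, the kernels of $D^{1/2}KD^{1/2}$ and $\mathsf H$ differ in three ways. There is a relative error $O(1/k+k/m+sk)$, the strip $|m-\kappa k^2|=O(k)$, and the term $H_s^T$. The error $1/k$ and the strip were estimated in (13). The rest adds $O(\sum m^{1-4t}e^{-sm/2})=O(\Theta)$ to the squared norm. Bounded $m$ and $k$ add $O(1)$, because $\gamma>0$. Hence

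$$z\mathcal K+E=z\mathsf H+Y,\qquad \|Y\|_2=O(|z|\Theta),\tag{17}$$

locally uniformly outside the discrete set of $z$ where $1-B$ is singular at $s=0$.

We use the Weyl law for Hardy operators [17]. If $\sum_{j\in\mathbb Z}(2^j\int_{2^j}^{2^{j+1}}v^2)^{1/2}<\infty$, the singular values of $f\mapsto v(y)\int_0^yf$ on $L^2(0,\infty)$ satisfy $j\lambda_j\to\pi^{-1}\int|v|$.

Substitute $y=\int_k^\infty k_1^{-3t}dk_1$ in both variables, with $k=\sqrt{m/\kappa}$ in the first. This brings $H_1$ to that form. The terms of the hypothesis are $O(m^\gamma e^{-m/2})$ along a geometric sequence of $m$, so it is satisfied. Moreover

$$\int v\,dy=\frac{g_\xi}{\sqrt2}\int_0^\infty m^{\gamma-1}e^{-m/2}dm=2^{\gamma-1/2}\Gamma(\gamma)\,g_\xi .$$

By scaling, the singular values of $H_s$ are $W$ times those of $H_1$.

Let $P$ be the projection on $(0,s^{-3/4}]$ and $Q=1-P$. Then $H_s=QH_sP+PH_s+QH_sQ$. By scaling, $PH_s$ has $O(W^{3/4}/\lambda)$ singular values above $\lambda$. The operator $QH_sQ$ has rank one up to an exponentially small error. The singular values of $QH_sP+(QH_sP)^T$ are those of $QH_sP$, each taken twice.

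The nonzero eigenvalues of $\mathsf H$ come in pairs $\pm\lambda_j$. Let $n(\lambda)$ count the $\lambda_j>\lambda$. Ky Fan's inequalities now give

$$\frac{n(\lambda)}W\to\frac{A_\beta}{\pi\lambda},\qquad \frac{n(\lambda)}W\le\frac{C'}\lambda\qquad(\lambda>0).$$

Partial integration and dominated convergence yield, locally uniformly for non-real $z$,

$$\frac1W\log|{\det}_2(1-z\mathsf H)|=\frac1W\sum_j\log|1-z^2\lambda_j^2|\to\frac{A_\beta}\pi\int_0^\infty\frac{\log|1-z^2\lambda^2|}{\lambda^2}\,d\lambda=A_\beta|\mathrm{Im}\,z|.$$

Apply (15) with $X=z\mathsf H$. For non-real $z$ the resolvent is bounded and $\|X(1-X)^{-1}\|_2^2=O(W)$. The trace in (15) is thus $O(\Theta W^{1/2})=o(W)$. Put $\Phi=\det_2(1-(1-z\mathsf H)^{-1}Y)$. By (11) and (17),

$$u_s(z):=\frac{\log|Z_\beta(s,z)|}W=A_\beta|\mathrm{Im}\,z|+\frac{\log|\Phi(z)|}W+o(1),\qquad \log|\Phi|\le C'\Theta^2 .\tag{18}$$

Near the real axis, move the $O(W)$ eigenvalues with $1/2\le|z\lambda_j|\le2$ from $X$ to $Y$. Then (15) gives $u_s\le C'$. By the maximum principle, the subharmonic functions $u_s$ are locally bounded above in the whole disk $|z|<r$.

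We also need a lower bound at one point. Take the sector $|\arg z-\pi/2|\le\pi/4$, $|z|\le r_0$, with $r_0$ so small that $\|B\|\le1/2$. The bound on $\log|\Phi|$ holds throughout the sector. By (17), $|\Phi|\ge1/2$ at $z=i/(C'\Theta)$ if $C'$ is large.

Suppose $\log|\Phi|-C'\Theta^2\le-L$ on the arc $|z|=r_0$, with $L\ge0$. Then this function is at most $L\,\mathrm{Re}(z^2)/r_0^2$ in the sector. Evaluating at the point above gives $L=O(\Theta^4)$. So there are points $z_s$ on the arc with $u_s(z_s)-A_\beta\,\mathrm{Im}\,z_s\to0$.

By compactness of subharmonic functions [18], every sequence $s\downarrow0$ has a subsequence along which $u_s$ converges in $L^1_{loc}$ to a subharmonic $u$. By (18), $u\le A_\beta\,\mathrm{Im}\,z$ in the upper half-disk. Hartogs' lemma gives equality at a limit point of the $z_s$. The maximum principle then gives equality in the whole half-disk. Complex conjugation gives the lower half.

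This proves the convergence in part 3. For an $L^1_{loc}$-convergent sequence of subharmonic functions, the pointwise upper limit never exceeds the limit function, and equals it outside a set of capacity zero [18]. Finally, applying $1/(2\pi)$ times the Laplacian to $u_s\to A_\beta|\mathrm{Im}\,z|$ gives the distribution of the zeros. Restricting the alphabet to $|\ell|\ge N$ changes only finitely many entries of (12), so the same argument covers the restricted products. ∎
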